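\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[linesnumbered,ruled,noend]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Dis}{\mathrm{Dis}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Restarted Dual Averaging and Degenerate Online Resource Allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online resource allocation when rewards and request sizes may be continuously distributed and the fluid relaxation may be degenerate. The optimal regret in this model is $T^{1/2-1/(2p)}$ up to logarithmic factors, where $p\ge1$ measures how thin the distribution of reward per unit size can be. The policy known to attain this rate works with hindsight linear programs, and Li and Zhang (2026) ask whether first-order updates suffice. We show that they do. Our policy, BRACE, runs a fixed number of copies of dual averaging. It solves no linear program, stores no requests, and knows neither the distribution nor $p$. On i.i.d.\ input its regret is $O(\log^3T)$ for $p=1$ and $\tilde O(T^{1/2-1/(2p)})$ for $p>1$. The guarantee extends to requests with several options and to ergodic, periodic and corrupted input, with optimal dependence on the mixing length and the number of corruptions up to logarithmic factors. For arbitrary consumption distributions, a single copy attains the same rates under a dual growth condition alone. The proofs build on the analysis of nonstationary dual averaging by Liao, Gao and Kroer (2022).
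\end{abstract}

\section{Introduction}

In online resource allocation, a seller holds fixed inventories of $m$ resources and must answer $T$ requests one at a time. Network revenue management, order fulfillment and budgeted advertising are standard examples. A policy is judged by its regret against the best allocation in hindsight. \emph{First-order} policies, which only take cheap gradient steps, attain regret $O(\sqrt T)$ on any bounded i.i.d.\ input \citep{blm}.

Faster first-order rates are known for finitely supported distributions \citep{lizhang} and under non-degeneracy or dual growth conditions \citep{ma,gao,lyu}. Degenerate instances with continuous distributions are harder. Their optimal dual prices need not be unique, and a tiny change in inventory can move these prices by a constant. Even re-solving the exact fluid program in every period can then incur regret of order $\sqrt T$ \citep{bkk}. \citet{jmz} overcome this for finitely many consumption vectors. \citet{zhanga} also allows continuous random sizes, and identifies the optimal rate $T^{1/2-1/(2p)}$ up to logarithmic factors. Both policies use the distribution and optimize over all requests still to come. \citet{lizhang} leave the following question open for Zhang's model.
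\begin{center}
\emph{Can comparable regret be obtained with first-order updates alone?}
\end{center}

We answer it affirmatively, using an idea from a different problem. To analyze online fair division, \citet{lgk} start from a pathwise inequality for strongly convex dual averaging (DA), which bounds the error of the \emph{last iterate} by a fixed term minus the regret. They bound the regret from \emph{below} on nonstationary data, and then turn dual convergence into primal guarantees. Our dual is not strongly convex, so we add a strongly convex term and restart DA with that term repeatedly doubled. This yields prices whose expected demand matches a prescribed target. A few deliberately shifted targets then give prices that bracket the unknown hindsight price.

\subsection{Summary of Contributions}

\textbf{Near-optimal first-order regret under degeneracy.}
In Zhang's model, and in its extension to several options per request, BRACE has regret $\tilde O(T^{1/2-1/(2p)})$ with an unknown distribution (Theorem~\ref{thm:p}). This follows from a bound that holds for every distribution of rewards and sizes (Theorem~\ref{thm:general}). For arbitrary consumption vectors and dual growth of order $p+1$, we improve the first-order exponent $p/(2p+1)$ of \citet{gao} to the optimal $(p-1)/(2p)$ (Theorem~\ref{thm:growth}).

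\textbf{Guarantees for nonstationary input.}
These results hold for ergodic, periodic and adaptively corrupted requests, and Theorem~\ref{thm:lower} shows that the resulting rates are tight up to logarithmic factors. They rest on a high-probability bound on the gradient at the output of restarted DA under such input (Theorem~\ref{thm:da}).

Appendix~\ref{app:related} discusses related work and the origins of the techniques.

\medskip\noindent\textbf{Notation.}
The norm $\|\cdot\|$ is Euclidean, $e_i$ is the $i$-th unit vector, and $x^\pm=\max\{\pm x,0\}$ coordinatewise. We take $T\ge2$ and put $K=\lceil2\log_2T\rceil$. The symbol $\tilde O$ hides powers of $\log T$ and constants that depend on the instance.

\section{Preliminaries on Online Resource Allocation}\label{sec:prelim}

The initial inventory is $B=Td$, where $d\in[\underline d,1]^m$ and $\underline d>0$. A request $\theta=(\beta,M)$ has a \emph{size} $\beta\in(0,1]$ and a finite \emph{menu} $M\subset[0,1]\times[0,1]^m$, which contains the null option $(0,0)$. On seeing $\theta_t$, the seller irrevocably picks an option $(r_t,a_t)\in M_t$, earns $\beta_tr_t$ and consumes $\beta_ta_t$. Total consumption may never exceed $B$. The requests are governed by an unknown distribution $\Pi$, in a sense specified in Section~\ref{sec:input}.

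The model of \citet{zhanga} has i.i.d.\ accept/reject requests: $M=\{(0,0),(r,a_j)\}$, where $a_j$ is one of $J$ fixed vectors and the pair $(\beta,r)$ is random given $j$. Here $r$ is the reward per unit size.

\subsection{Benchmark: The Hindsight Allocation}

Let $\OPT$ be the largest reward attainable within inventory $B$ when $\theta_1,\dots,\theta_T$ are known in advance and options may be mixed fractionally. For a price vector $\lambda\in\R^m$ and an option $x=(r,a)\in M$, put
\[
h_M(\lambda)=\max_{(r',a')\in M}\{r'-\ip{\lambda}{a'}\},\qquad
\gap_M(x,\lambda)=h_M(\lambda)-r+\ip\lambda a\ge0 .
\]
The dual of the fluid relaxation is to minimize
\[
\phi(\lambda)=\ip{\lambda}{d}+\E_\Pi[\beta h_M(\lambda)]+2\|\lambda^-\|_1 .
\]
Since $\phi(\lambda)\ge\phi(\lambda^+)+\|\lambda^-\|_1$, the last term is an exact penalty for the usual constraint $\lambda\ge0$. We write $\phi^*=\min\phi$.

\subsection{Performance Metric}

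The regret of a policy is $\Reg_T=\E[\OPT-\text{reward collected}]$. Both terms refer to the requests that actually arrive, including any corrupted ones.

\subsection{The BRACE Algorithm}

BRACE (Bracketing by Restarted Averaging of Consumption Errors) handles $m+1$ \emph{items} in each period. One is the request. The others are \emph{disposal items}: the $i$-th has size $2$ and menu $\{(0,0),(0,e_i)\}$. Disposal only writes off surplus in an internal ledger. To break ties, the policy adds an independent uniform vector $\xi_t\in[-1/T,1/T]^m$ to all prices in period $t$. For $z=(\theta,\xi)$ define
\[
h(\lambda,z)=\sum_{\text{items}}\beta\,h_M(\lambda+\xi),\qquad
A(\lambda,z)=\sum_{\text{items}}\beta\,a_M(\lambda+\xi)\in[0,3]^m,\qquad
D(\lambda)=\E_\Pi A(\lambda,z).
\]
Here $a_M(\lambda)$ is the consumption vector of an option attaining $h_M(\lambda)$, and $\E_\Pi$ also averages over $\xi$. We call $D(\lambda)$ the \emph{demand} at $\lambda$.

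Algorithm~\ref{alg:rda} looks for a price with a given demand. Algorithm~\ref{alg:brace} runs one copy of it for each vector in a finite set $\cV$ of \emph{probes}. Each item then receives the option whose largest gap over the learned prices is smallest.

\begin{algorithm}[ht]
\caption{RDA$(d',n)$: restarted dual averaging with target $d'$ over $n$ periods}\label{alg:rda}
Set $N=\lfloor n/K\rfloor$ and $w^{(0)}=0$. If $N=0$, return $0$.\\
\For{$j=1,\dots,K$}{
Set $\sigma_j=2^{j-1}/\sqrt N$ and $w_1=w^{(j-1)}$.\\
\For{$t=1,\dots,N$}{
Observe the next $z$ and set $g_t=d'-A(w_t,z)$.\\
Update the average $\bar g_t$ of $g_1,\dots,g_t$ and set $w_{t+1}=w_1-\bar g_t/\sigma_j$.
}
Set $w^{(j)}=w_{N+1}$.
}
Return $w^{(K)}$.
\end{algorithm}

\begin{algorithm}[ht]
\caption{BRACE$(\cV,\gamma,\eta)$}\label{alg:brace}
Set $t_1=0$, the ledger $b_1=B$, and the price set $P_1=\{0\}$.\\
\For{epochs $k=1,2,\dots$ with $t_k<T$}{
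Set $s_k=T-t_k$, $n_k=\max\{1,\lfloor\gamma\min(t_k,s_k)\rfloor\}$, $t_{k+1}=t_k+n_k$ and $I_k=(t_k,t_{k+1}]$.\\
Set $d_k=b_k/s_k$ and $\rho_k=\eta/\sqrt{n_k}$. Start RDA$(d_k-\rho_kv,n_k)$ for each $v\in\cV$.\\
\For{$t\in I_k$}{
Feed $z_t=(\theta_t,\xi_t)$ to every copy of RDA.\\
For each item, select an option $x$ minimizing $\max_{\lambda\in P_k}\gap_M(x,\lambda+\xi_t)$.\label{line:rule}\\
Let $A_t$ be the total consumption selected for the $m+1$ items. Serve the request as selected if the inventory allows it, and otherwise use the null option.
}
Set $b_{k+1}=b_k-\sum_{t\in I_k}A_t$. Let $P_{k+1}=\{\lambda^v_{k+1}:v\in\cV\}$ be the outputs of RDA.
}
\end{algorithm}

\textbf{Highlight 1. First-order updates.}
A period costs $O(m|\cV||M_t|)$ arithmetic operations, and the state consists of $O(m|\cV|)$ numbers. Each copy of RDA takes at most one subgradient step per period. In Zhang's model $|\cV|\le2(J+m)$ suffices.

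\textbf{Highlight 2. No distributional input.}
The policy is not told $\Pi$, its support, the location of its gaps or atoms, or any growth exponent.

\section{Main Results}

\subsection{Input Models}\label{sec:input}

Fix integers $q\ge1$ and $C\ge0$. We call the input \emph{$(q,C)$-regular} if it arises as follows. A clean sequence $\theta'_1,\dots,\theta'_T$ satisfies, almost surely,
\begin{equation}\label{eq:mix}
\Big\|\frac1q\sum_{i=q+1}^{2q}\mathrm{Law}(\theta'_{t+i}\mid\theta'_1,\dots,\theta'_t)-\Pi\Big\|_{\mathrm{TV}}\le\frac1T
\qquad(0\le t\le T-2q).
\end{equation}
An adversary replaces at most $C$ of these requests. It may adapt to the past and present, but it does not see the future. Formally, $\theta_t$ is measurable with respect to the $\sigma$-field $\cF_t$ generated by the clean requests and perturbations up to time $t$ and an independent seed.

I.i.d.\ input has $(q,C)=(1,0)$. A uniformly geometrically ergodic Markov chain has $q=O(\log T)$. Periodic input, made of i.i.d.\ blocks of length $q$ with arbitrary dependence inside a block, satisfies \eqref{eq:mix} with $\Pi$ the average marginal. Each of these may be corrupted in addition.

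\subsection{Finitely Many Consumption Directions}

Suppose that all menus take their vectors $a$ from a fixed finite set. Call a finite set $\cV$ \emph{complete} if it contains $\pm e_1,\dots,\pm e_m$ and every nonzero difference $a-a'$ between options that can appear in the same menu.

For a finite nonempty set $P$ of prices, let
\[
L_P(M)=\min_{x\in M}\max_{\lambda\in P}\gap_M(x,\lambda).
\]
This vanishes exactly when one option is optimal at all prices in $P$. Put $R=6/\underline d$ and
\[
\omega(\eps)=\sup\Big\{\E_\Pi\big[\beta\,(L_P(M)-\zeta)^+\big]:\ \E_\Pi\big[\beta\,\mathbf 1\{L_P(M)>\zeta\}\big]\le\eps\Big\},
\]
where $\zeta\ge0$ and $P$ ranges over finite subsets of $\{\lambda:\|\lambda\|\le R,\ \phi(\lambda)\le\phi^*+\eps\}$. Thus $\omega(\eps)$ is the cost of being undecided about an $\eps$ mass of requests. It is nondecreasing and always $O(\min\{\eps,1\})$.

\begin{theorem}[Arbitrary Rewards and Sizes]\label{thm:general}
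Let $\cV$ be complete. There is a constant $c\ge8$, depending only on $m$, $\underline d$ and $\cV$, with the following property. Let $\gamma\le1/c$, $\eta\ge c\sqrt q\log T$ and $\chi=\eta/\sqrt\gamma$. On every $(q,C)$-regular input, BRACE satisfies
\[
\Reg_T\le c\Big(\sum_{t=1}^T\omega\big(c\chi/\sqrt t\big)+\chi^2+\gamma^{-1}C\log^{5/2}T\Big).
\]
\end{theorem}

To obtain rates, let the requests have finitely many types. Type $j$ has a fixed list of consumption vectors and a random vector $r$ of unit rewards, one for each non-null option. Let $\mu_j(S)=\E_\Pi[\beta\,\mathbf 1\{\text{type }j,\ r\in S\}]$. We say that $\Pi$ has \emph{mass exponent} $p\ge1$ if, for some $c_0>0$,
\begin{equation}\label{eq:mass}
\mu_j\{r':\|r'-r\|_\infty<x\}\ge c_0x^p\qquad\text{for all }j,\ r\in\operatorname{supp}\mu_j,\ 0<x\le1 .
\end{equation}
For accept/reject requests, \eqref{eq:mass} holds if each support is a finite union of intervals and points, and every subinterval of length $x$ has mass $\Omega(x^p)$. This size-weighted exponent is the quantity that governs the bounds of \citet{zhanga}. Densities bounded below on intervals give $p=1$, which includes the setting of \citet{jmz}. Independent uniform sizes and total rewards, both bounded away from zero, give $p=2$.

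\begin{theorem}[Mass Exponent $p$]\label{thm:p}
Assume \eqref{eq:mass}, let $\cV$ be complete, and take $\gamma=1/c$ and $\eta=c\sqrt q\log T$. On every $(q,C)$-regular input, uniformly over $d\in[\underline d,1]^m$,
\begin{equation}\label{eq:rate}
\Reg_T=O\big(C\log^{5/2}T\big)+
\begin{cases}
O\big(q\log^3T\big),&p=1,\\[2pt]
O\big((q\log^2T)^{\frac12+\frac1{2p}}\;T^{\frac12-\frac1{2p}}\big),&p>1 .
\end{cases}
\end{equation}
\end{theorem}

The case $(q,C)=(1,0)$ answers the question of \citet{lizhang}. Nothing is assumed about uniqueness or stability of the primal or dual fluid solutions.

\begin{remark}[Tuning]
The parameters need not depend on $c$ or $q$. The choice $\gamma=1/(8K)$ and $\eta=K^2$ meets the conditions of Theorem~\ref{thm:general} for all large $T$ whenever $q=O(\log T)$. One policy therefore has regret $\tilde O(T^{1/2-1/(2p)}+C)$ on i.i.d., geometrically mixing and fixed-period input.
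\end{remark}

\subsection{Arbitrary Consumption Vectors}

Now let the menus be arbitrary. Suppose that $\phi$ has a minimizer $\lambda^*$ such that, for some $p\ge1$ and $c_0>0$,
\begin{equation}\label{eq:growth}
\phi(\lambda)-\phi^*\ge c_0\|\lambda-\lambda^*\|^{p+1}\qquad\text{for all }\lambda\ge0\text{ near }\lambda^* .
\end{equation}
We assume neither smoothness nor strict complementarity.

\begin{theorem}[Dual Growth]\label{thm:growth}
Under \eqref{eq:growth}, BRACE with $\cV=\{0\}$ and $\gamma=1/8$ satisfies \eqref{eq:rate} on every $(q,C)$-regular input.
\end{theorem}

With this probe set $\eta$ plays no role. The policy uses $O(m)$ memory and adapts to $p$, $q$ and $C$ with no tuning at all.

\subsection{Tightness}

\begin{theorem}[Lower Bounds]\label{thm:lower}
For each $p\ge1$ there is a single-resource instance satisfying \eqref{eq:mass} and \eqref{eq:growth} on which the following hold for every policy, even one that knows $\Pi$. If $T/q$ is a large even integer, some $(q,0)$-regular input forces regret $\Omega(q^{\frac12+\frac1{2p}}T^{\frac12-\frac1{2p}})$. If $T$ is large and $C\le2^{-p-3}T$, some $(1,C)$-regular input forces regret $\Omega(C)$.
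\end{theorem}

For $q=1$ the first bound is due to \citet{bkk}. We include the short extension to show that each polynomial factor in \eqref{eq:rate} is needed.

\section{Proof Technique: Restarted Nonstationary Dual Averaging}\label{sec:technique}

\subsection{Review: The DA Algorithm}

Let $F(w,z)$ be convex in $w\in\R^m$, with all subgradients in a closed convex set of diameter $G$. Assume that $F_\Pi=\E_\Pi F(\cdot,z)$ is differentiable. DA \citep{xiao} with the composite term $\Psi(w)=\frac\sigma2\|w-w_1\|^2$ takes $g_t\in\partial F(w_t,z_t)$ and sets
\[
w_{t+1}=\arg\min_w\{\ip{\bar g_t}{w}+\Psi(w)\}=w_1-\bar g_t/\sigma .
\]
Let $w^*$ minimize $F_\Pi+\Psi$, and put
\[
u=\nabla F_\Pi(w^*)=\sigma(w_1-w^*),\qquad
\ell(w,z)=F(w,z)-F(w^*,z)-\ip{u}{w-w^*}.
\]
The loss $\ell(\cdot,z)$ is $G$-Lipschitz and vanishes at $w^*$. By convexity, $\E_\Pi\ell(w,z)\ge0$ for every $w$. The following is a weighted version of the inequality on which \citet{lgk} base their analysis.

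\begin{lemma}[Distance and Regret]\label{lem:path}
Let $y_t=t\sigma(w_{t+1}-w^*)$. For every data sequence and every $\tau\ge1$,
\[
\|y_\tau\|^2\le\tau G^2-2\sigma\sum_{t=1}^\tau(t-1)\,\ell(w_t,z_t).
\]
\end{lemma}
\begin{proof}
We have $y_0=0$ and $y_t=y_{t-1}+u-g_t$. Hence
$\|y_t\|^2\le\|y_{t-1}\|^2+G^2-2(t-1)\sigma\ip{w_t-w^*}{g_t-u}$.
By convexity the inner product is at least $\ell(w_t,z_t)$. Sum over $t$.
\end{proof}

\subsection{Small Gradients from Restarts}

Algorithm~\ref{alg:rda} makes sense for any such $F$, with $g_t\in\partial F(w_t,z)$.

\begin{theorem}[Restarted DA]\label{thm:da}
Suppose that $\nabla F_\Pi$ is $L$-Lipschitz and that $F_\Pi$ has a minimizer of norm at most $R$. Run Algorithm~\ref{alg:rda} with $N\ge q$ on a segment of a $(q,C)$-regular input. Conditionally on the history before the segment, with probability at least $1-16^{-K}$,
\[
\|\nabla F_\Pi(w^{(K)})\|\le\frac R{\sqrt N}+100\,G\sqrt K\Big(\sqrt{\frac qN}+\frac CN\Big)+\frac{LG\sqrt N}{2^{K-1}} .
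\]
\end{theorem}

The proof, in Appendix~\ref{app:da}, has two steps. Within a stage, the iterates move slowly, so they can be frozen $q$ periods in advance. This bounds the regret in Lemma~\ref{lem:path} from below. Across stages, monotonicity of the gradient makes the errors add in squares.

BRACE uses $F(w,z)=h(w,z)+\ip{d'}{w}$, for which $\nabla F_\Pi(w)=d'-D(w)$. A small gradient therefore means that the demand is close to its target.

\subsection{From Demands to Prices}

Under degeneracy, close demands do not imply close prices. They do imply that few decisions differ, and a shift in demand determines the \emph{order} of prices.

Let $\nu$ be the size-weighted measure of items, $\nu(S)=\E_\Pi\sum_{\text{items}}\beta\,\mathbf 1\{(M,\xi)\in S\}$, so that $D(\lambda)=\int a_M(\lambda+\xi)\,d\nu$. Since $\xi$ has a density, for each fixed $\lambda$ the optimal option at $\lambda+\xi$ is unique $\nu$-almost everywhere. Let $\Dis(P)$ be the set of $(M,\xi)$ for which $a_M(\lambda+\xi)$ is not constant over $\lambda\in P$.

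\begin{lemma}[Bracketing]\label{lem:bracket}
Let $\cV$ be complete. There is $\kappa>0$, depending only on $\cV$, such that for all $\lambda,\lambda'\in\R^m$:
\begin{enumerate}
\item[(i)] $\nu(\Dis\{\lambda,\lambda'\})\le\kappa\|D(\lambda)-D(\lambda')\|$;
\item[(ii)] if $v\in\cV$ and $\|D(\lambda)-D(\lambda')+\rho v\|<\rho/\kappa$, then $\ip v{\lambda'}\le\ip v\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $y$ ranges over $\R^m$, the vector $(\ip vy)_{v\in\cV}$ has finitely many sign patterns. Fix one representative of each, scaled so that its nonzero inner products have absolute value at least $1$. Let $\kappa$ be the largest norm of a representative, and let $y$ be the representative for $\lambda'-\lambda$.

Suppose that an item has unique optimal options at $\lambda+\xi$ and $\lambda'+\xi$, with consumption vectors $a\ne a'$. Adding the two strict optimality inequalities gives $\ip{a-a'}{\lambda'-\lambda}>0$. Since $a-a'\in\cV$, it follows that $\ip{a-a'}y\ge1$. Integrating,
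\[
\ip{D(\lambda)-D(\lambda')}{y}\ge\nu(\Dis\{\lambda,\lambda'\})\ge0 .
\]
This proves (i). If the conclusion of (ii) failed, then $\ip vy\ge1$, and the left side would be smaller than $-\rho+\kappa\cdot\rho/\kappa=0$, a contradiction.
\end{proof}

Appendix~\ref{app:brace} applies (ii) with $\lambda'$ a hindsight price for the remaining requests. For any two options, some learned price is then at least as unfavorable to the first as the hindsight price is. So the hindsight gap of the option selected in line~\ref{line:rule} is at most $L_{P_k+\xi_t}(M)$. By (i), this quantity is positive only for a small mass of items.

\section{Conclusion}

First-order updates attain the optimal regret exponent for degenerate online resource allocation with continuous rewards and sizes, with an unknown distribution and under nonstationary input. Three limitations remain. For $p=1$ our i.i.d.\ bound is $O(\log^3T)$, whereas $O(\log^2T)$ is attainable with a known distribution and unrestricted computation \citep{zhanga}. Our constants depend on $\kappa$, which can be large for ill-conditioned consumption matrices. Finally, we assume that inventories are proportional to $T$.

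\appendix

\section{Related Work}\label{app:related}

\paragraph{Allocation under degeneracy.}
\citet{vb} obtain constant regret for finitely supported distributions. \citet{bkk} determine the regret exponents for multisecretary problems with gaps, and \citet{zhangb} sharpens the lower bounds. \citet{jmz} prove an $O(\log^2T)$ bound for finitely many consumption vectors with reward densities bounded below, and \citet{zhanga} treats random sizes. \citet{cw} analyze re-solving for known gap-free distributions with general consumption. \citet{fjw} learn reward distributions for finitely many consumption vectors, using one historical sample of a time-varying arrival process. Our aim differs from these works in that every update must be first-order.

\paragraph{First-order policies.}
\citet{blm} prove square-root bounds under several stationary and nonstationary input models. Under non-degeneracy conditions, \citet{ma} obtain $O(\log^2T)$ regret and \citet{lyu} obtains $O(\log T)$. \citet{lizhang} obtain $O(1)$ regret for finitely many request types, also with Markov-modulated arrivals. They report preliminary results for the model of \citet{jmz} and pose the question answered here. On their own instance classes, these logarithmic and constant bounds are sharper than ours. Under a dual error bound of the form \eqref{eq:growth}, \citet{gao} obtain $\tilde O(T^{p/(2p+1)})$, which is $\tilde O(T^{1/3})$ for quadratic growth. Theorem~\ref{thm:growth} gives $O(\log^3T)$ in that case.

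\paragraph{Stochastic optimization.}
The approach of bounding the regret of DA from below on nonstationary data comes from \citet{lgk}. They build on an inequality of \citet{xiao} and on the lagging argument of \citet{duchi}. Geometrically increasing regularization as a way to make gradients small is due to \citet{az}; see also \citet{dd} and \citet{foster}. We keep only the latest regularizer, which lets the errors add in squares.

\paragraph{Other borrowed ideas.}
The telescoping of hindsight values is an epoch-wise, dual form of the compensated coupling of \citet{vb}. The decision rule is inspired by conservativeness with respect to gaps \citep{bkk} and by boundary attraction \citep{jmz}, though it never locates a gap or a boundary. Lemma~\ref{lem:bracket}(i) is in the spirit of proximity theorems such as that of \citet{cook}. Random tie-breaking perturbations appear in \citet{dh}, and schedules that are dense at both ends of the horizon appear in \citet{lwz}.

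\section{Proofs for Restarted Dual Averaging}\label{app:da}

Write $z'_t=(\theta'_t,\xi_t)$ for the clean data. We use the maximal Azuma--Hoeffding inequality: if each of $n$ martingale differences has conditional range at most $b$, then some partial sum exceeds $x$ with probability at most $\exp(-2x^2/(nb^2))$.

\subsection{One Stage}

\begin{lemma}\label{lem:stage}
Let $N\ge q$ and $Y_0=32G(\sqrt{qN}+C)$. Conditionally on the history before the stage,
\[
\Pr(\|y_N\|>Y)\le2\exp\Big(-\frac{Y^2}{128qNG^2}\Big)\qquad\text{for all }Y\ge Y_0 .
\]
\end{lemma}

\begin{proof}
Count time from the start of the stage. Put $X_t=(t-1)\sigma\ell(w_t,z_t)$, so that $|X_t|\le G\|y_{t-1}\|$. On the event $\|y_N\|>Y$, let $\tau$ be the first time at which $\|y_\tau\|>Y$. We bound $\sum_{t\le\tau}X_t$ from below.

\emph{Removing corruptions.} Replacing $z_t$ by $z_t'$ for all $t\le\tau$ changes the sum by at most $2CGY$.

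\emph{Freezing the iterates.} Let $S_j=((j+1)q,(j+2)q]$ for $j\ge0$. Take $t\in S_j$ and $s=jq$. Then $\sigma\|w_t-w^*\|=\|u-\bar g_{t-1}\|\le G$. For $s\ge1$ we also have $\sigma\|w_t-w_{s+1}\|=\|\bar g_{t-1}-\bar g_s\|\le G(t-1-s)/(t-1)$. Therefore
\[
\big|(t-1)\sigma\ell(w_t,z'_t)-s\sigma\ell(w_{s+1},z'_t)\big|\le2(t-1-s)G^2\le4qG^2 .
\]
For each block $S_j\subseteq[1,N]$ define
\[
Z_j=\mathbf 1\{\|y_{jq}\|\le Y\}\sum_{t\in S_j}jq\,\sigma\,\ell(w_{jq+1},z'_t).
\]
The indicator equals $1$ when $S_j\subseteq[1,\tau]$. At most $2q$ indices $t\le\tau$ lie in no such block, and each contributes at least $-GY$. Lemma~\ref{lem:path} now gives
\[
Y^2<9qNG^2+4(C+q)GY-2\sum_{j:\,S_j\subseteq[1,\tau]}Z_j .
\]

\emph{Concentration.} We have $|Z_j|\le qGY$. Since $\E_\Pi\ell(w,z)\ge0$, condition \eqref{eq:mix} gives $\E[Z_j\mid\cF_{jq}]\ge-2qGY/T$. Let $Z_j^\circ=Z_j-\E[Z_j\mid\cF_{jq}]$. There are at most $N/q$ blocks, so
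\[
Y^2<9qNG^2+4(C+q+1)GY-2\sum_{j:\,S_j\subseteq[1,\tau]}Z^\circ_j .
\]
For $Y\ge Y_0$ the first two terms on the right total at most $Y^2/2$. Hence a partial sum of the $Z_j^\circ$ over even $j$, or one over odd $j$, is below $-Y^2/8$. As $Z_j$ is $\cF_{(j+2)q}$-measurable, each parity class is a martingale difference sequence. Apply Azuma--Hoeffding to each class, with at most $N/q$ terms of range $2qGY$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:da}}

Let $w_j^*$, $u_j$ and $y^{(j)}$ denote $w^*$, $u$ and $y_N$ for stage $j\ge1$. Let $w_0^*$ be a minimizer of $F_\Pi$ of norm at most $R$, and put $u_0=0$. For $0\le j<K$ define $\delta_j=\sigma_{j+1}(w^{(j)}-w_j^*)$. Then $\|\delta_0\|\le R/\sqrt N$, and $\delta_j=2y^{(j)}/N$ for $j\ge1$.

Since $u_{j+1}=\sigma_{j+1}(w^{(j)}-w^*_{j+1})$, we have $\sigma_{j+1}(w^*_{j+1}-w^*_j)=\delta_j-u_{j+1}$. Monotonicity of $\nabla F_\Pi$ gives $\ip{u_{j+1}-u_j}{\delta_j-u_{j+1}}\ge0$. Therefore
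\[
\|u_{j+1}\|^2\le\ip{u_{j+1}}{u_j+\delta_j}-\ip{u_j}{\delta_j}
\le\tfrac12\|u_{j+1}\|^2+\tfrac12\|u_j\|^2+\tfrac12\|\delta_j\|^2 .
\]
So $\|u_{j+1}\|^2\le\|u_j\|^2+\|\delta_j\|^2$, and
\begin{equation}\label{eq:squares}
\|u_K\|^2\le\frac{R^2}N+\frac4{N^2}\sum_{j=1}^K\|y^{(j)}\|^2 .
\end{equation}

Let $V_j=(\|y^{(j)}\|^2-Y_0^2)^+/(128qNG^2)$. Given the history before stage $j$, Lemma~\ref{lem:stage} yields $\Pr(V_j>x)\le2e^{-x}$, and hence $\E e^{V_j/2}\le3$. By iterated conditioning and Markov's inequality,
\[
\Pr\Big(\sum_jV_j>8K\Big)\le(3e^{-4})^K\le16^{-K}.
\]
Outside this event $\sum_j\|y^{(j)}\|^2\le2KY_0^2$, and \eqref{eq:squares} gives $\|u_K\|\le R/\sqrt N+\sqrt{8K}\,Y_0/N$. Finally, $\|w^{(K)}-w_K^*\|\le G/\sigma_K$, so $\|\nabla F_\Pi(w^{(K)})-u_K\|\le LG/\sigma_K$. \qed

\subsection{Averages of a Fixed Function}

\begin{lemma}\label{lem:avg}
Let $\psi$ be a function of $z$ with $|\psi|\le1$, determined by $\cF_s$, and let $s+n\le T$. Put $S=\sum_{t=s+1}^{s+n}(\psi(z_t)-\E_\Pi\psi)$ and $b=2C+4q+2$. Then
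\[
|\E[S\mid\cF_s]|\le b,\qquad\Pr(|S|>b+2x\mid\cF_s)\le4e^{-x^2/(2qn)} .
\]
\end{lemma}
\begin{proof}
Passing to the clean data changes $S$ by at most $2C$. Dropping the indices outside the complete blocks $s+S_j$ changes it by at most $4q$. By \eqref{eq:mix}, centering each block sum conditionally on $\cF_{s+jq}$ changes it by at most $2$ in total. What remains splits by parity into two martingales, each with at most $n/q$ differences of range $2q$.
\end{proof}

\section{Proofs for BRACE}\label{app:brace}

In this appendix $\cV$ is either complete or equal to $\{0\}$, and we assume $\gamma\le1/8$ and $\eta\ge K\sqrt q$. When $\cV=\{0\}$, we set $\eta=K\sqrt q$ for the analysis. Until Section~\ref{app:rates}, constants in $\lesssim$ and $O(\cdot)$ depend only on $m$, $\underline d$ and $\cV$. Put
\[
\eps(n)=K\sqrt{q/n}+K^{3/2}C/n,\quad \eps_k=\eps(n_k),\quad E_k=\rho_k+\eps_k,\quad H=\gamma^{-1}(\eta^2+K^{5/2}C).
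\]
The claimed bounds allow an additive term of order $\min\{H,T\}$, and regret never exceeds $T$. We may therefore assume that $H/T$ is below any constant we choose. Since $H\ge1$, this also makes $T$ and $K$ as large as needed.

\subsection{Bounded Prices and the Good Event}

Let $\cB=[\underline d/2,3/2]^m$. This box contains the ball of radius $\underline d/2$ around $d$. For $d'\in\cB$, $T\ge3m$ and every $z$,
\[
\ip\lambda{d'}+h(\lambda,z)\ge\tfrac{\underline d}2\|\lambda\|_1-1,\qquad h(0,z)\le2 .
\]
Hence every empirical or population average of these functions has a minimizer, and all its minimizers have norm at most $R$. The same holds for $\phi$.

The function $\E_\Pi h(\cdot,z)$ is convex with gradient $-D$. Each $\lambda$ thus minimizes the population objective with $d'=D(\lambda)$, and so
\begin{equation}\label{eq:bounded}
D(\lambda)\in\cB\quad\Longrightarrow\quad\|\lambda\|\le R .
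\end{equation}
The perturbation $\xi$ changes $h$ by at most $3m/T$. Convexity therefore gives, for any minimizer $\lambda^*$ of $\phi$,
\begin{equation}\label{eq:value}
\phi(\lambda)-\phi^*\le\|D(\lambda)-d\|\,\|\lambda-\lambda^*\|+6m/T .
\end{equation}
The laws of $\lambda+\xi$ and $\lambda'+\xi$ are within $T\|\lambda-\lambda'\|_1/2$ in total variation, so $D$ is $O(T)$-Lipschitz.

Let $\bar A_k$ be the average of $A_t$ over $I_k$. Let $D_P$ be the $\Pi$-expectation of the consumption selected by line~\ref{line:rule} with price set $P$.

\begin{lemma}[Good Event]\label{lem:good}
With probability $1-O(1/T)$, all of the following hold.
\begin{enumerate}
\item[(G1)] If $n_k\ge Kq$ and $d_k-\rho_kv\in\cB$, then $\|D(\lambda^v_{k+1})-d_k+\rho_kv\|\lesssim\eps_k$.
\item[(G2)] If $n_k\ge q$, then $\|\bar A_k-D_{P_k}\|\lesssim\eps_k$.
\item[(G3)] For every interval $I$ of at least $q$ periods, every $\lambda$ with $\|\lambda\|\le R$, and every subgradient $g$ of $|I|^{-1}\sum_{t\in I}h(\cdot,z_t)$ at $\lambda$, we have $\|g+D(\lambda)\|\lesssim\eps(|I|)$.
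\end{enumerate}
\end{lemma}
\begin{proof}
For (G1), apply Theorem~\ref{thm:da} conditionally on $\cF_{t_k}$, with $G=3\sqrt m$, $L=O(T)$, $N\ge n_k/(2K)$ and $2^K\ge T^2$. For (G2), apply Lemma~\ref{lem:avg} to each coordinate, noting that $P_k$ is $\cF_{t_k}$-measurable. Take union bounds over epochs and probes.

For (G3), consider the difference quotients
\[
\psi^\pm_{i,\lambda}(z)=\pm T^2\big(h(\lambda\pm T^{-2}e_i,z)-h(\lambda,z)\big)\in[-3,0].
\]
By convexity, $g_i$ lies between the averages of $\psi^-_{i,\lambda}(z_t)$ and $\psi^+_{i,\lambda}(z_t)$ over $I$. Their $\Pi$-expectations are within $O(1/T)$ of $-D_i(\lambda)$, since $D$ is $O(T)$-Lipschitz. They are also $O(T^2)$-Lipschitz in $\lambda$. Apply Lemma~\ref{lem:avg} with $x=O(\sqrt{q|I|K})$, and take a union bound over all intervals and a $T^{-3}$-net of the ball.
\end{proof}

\subsection{Stability of the Ledger}

Fix a small constant $e_0<1$, to be chosen in the next proof. Call epoch $k$ \emph{central} if $E_k\le e_0$. We record some consequences of the schedule.

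The lengths $n_k$ are unimodal, and consecutive lengths differ by a factor of at most $2$. The same factor therefore holds for $\rho_k$, $\eps_k$ and $E_k$. There are $O(K/\gamma)$ epochs. A central epoch has $n_k\ge K^2q$ and $n_k/s_{k+1}\le8\gamma/7$, and it satisfies
\begin{equation}\label{eq:length}
\tfrac13\gamma\min(t,T+1-t)\le n_k\le2\gamma\min(t,T+1-t)\qquad(t\in I_k).
\end{equation}
A non-central epoch has $n_k=O_{e_0}(\gamma H)$, where $O_{e_0}$ allows dependence on $e_0$. So for small $H/T$ the central epochs form a range $k_0,\dots,k_1$, with
\begin{equation}\label{eq:ends}
t_{k_0+1}+s_{k_1+1}=O_{e_0}(H),\qquad n_{k_0}=O_{e_0}(\gamma H),\qquad E_{k_0}\ge e_0/2 .
\end{equation}

\begin{lemma}\label{lem:ledger}
On the good event, the following hold for $k_0<k\le k_1$ and $v\in\cV$.
\begin{enumerate}
\item[(a)] $\|D(\lambda_k^v)-d_{k+1}+\rho_{k-1}v\|\lesssim\eps_k+\gamma E_k$.
\item[(b)] $\|\bar A_k-d_{k+1}\|\lesssim E_k$ and $\nu(\Dis(P_k))\lesssim E_k$. Moreover $\nu(\Dis(P_k))<2$.
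\item[(c)] The vectors $d_k$, $d_{k+1}$ and $D(\lambda_k^v)$ lie in $\cB$, within distance $O(E_k+H/T)$ of $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta_k=\|d_{k+1}-d_k\|$. The ledger update gives
\begin{equation}\label{eq:drift}
d_{k+1}-d_k=\frac{n_k}{s_{k+1}}(d_k-\bar A_k).
\end{equation}

\emph{One epoch.} Suppose that all targets of epoch $k-1$ lie in $\cB$. By (G1),
\begin{equation}\label{eq:learned}
\|D(\lambda^v_k)-d_{k-1}+\rho_{k-1}v\|\lesssim\eps_k .
\end{equation}
The demands at the prices in $P_k$ are thus within $O(E_k)$ of each other. Lemma~\ref{lem:bracket}(i) and a union bound give $\nu(\Dis(P_k))\lesssim E_k$. If $\cV=\{0\}$, this set is empty. Almost everywhere outside $\Dis(P_k)$, line~\ref{line:rule} selects the common optimal option. Hence $\|D_{P_k}-D(\lambda_k^v)\|\lesssim E_k$. With (G2) we obtain
\begin{equation}\label{eq:consume}
\|\bar A_k-d_{k-1}\|\le c_1E_k
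\end{equation}
for a constant $c_1\ge1$ that does not depend on $e_0$.

\emph{Induction.} We show for $k_0\le k\le k_1$ that
\begin{equation}\label{eq:ind}
\Delta_k\le2c_1\gamma E_k,\qquad
\max\{\|d_k-d\|,\|d_{k+1}-d\|\}\le c_2E_k+c_3H/T ,
\end{equation}
where $c_2$ does not depend on $e_0$ and $c_3$ may. We first choose $e_0$ small and then require $H/T$ to be small. Then \eqref{eq:ind} places $d_k$, $d_{k+1}$ and all targets of epoch $k$ in $\cB$. By (G1), it also places the demands at $P_{k+1}$ in $\cB$.

For $i\le k_0+1$ we have $\|d_i-d\|\le3\sqrt m\,t_i/s_i=O_{e_0}(H/T)$. By \eqref{eq:ends} and \eqref{eq:drift}, $\Delta_{k_0}=O_{e_0}(\gamma H/T)\le\gamma E_{k_0}$. This is the base case.

Now let $k>k_0$. The induction hypothesis makes \eqref{eq:consume} available, so
\[
\|d_k-\bar A_k\|\le\Delta_{k-1}+c_1E_k\le\tfrac32c_1E_k,
\qquad
\Delta_k\le\tfrac32c_1\frac{n_k}{s_{k+1}}E_k\le2c_1\gamma E_k .
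\]
It remains to sum $n_iE_i/s_{i+1}$ over $k_0<i\le k$. Note that $n_iE_i\le2\eta\sqrt{n_i}+K^{3/2}C$.

The epochs with $t_i\le T/2$ have $s_{i+1}\ge T/4$, and \eqref{eq:length} gives $\sum_i\sqrt{n_i}\lesssim\sum_{t\le T}(\gamma t)^{-1/2}\lesssim\sqrt{T/\gamma}$. They contribute $O(\eta/\sqrt{\gamma T}+H/T)=O(\rho_k+H/T)$. The epochs with $t_i>T/2$, if there are any, contribute at most a constant times
\[
\sum_{s>s_{k+1}}\frac1s\Big(\frac{\eta}{\sqrt{\gamma s}}+\frac{K^{3/2}C}{\gamma s}\Big)\lesssim E_k .
\]
This proves \eqref{eq:ind}. Parts (a)--(c) follow from \eqref{eq:learned}--\eqref{eq:ind}, with $e_0$ small enough that $\nu(\Dis(P_k))<2$.
\end{proof}

From now on $e_0$ is fixed and absorbed in the constants.

\subsection{From Dual Bounds to Regret}

Work on the good event. For $k_0<k\le k_1+1$, define
\[
Q_k=\min_{\lambda\in\R^m}\Big\{\ip\lambda{b_k}+\sum_{t>t_k}h(\lambda,z_t)\Big\},
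\]
and let the \emph{hindsight price} $\pi_k$ be a minimizer. It exists and has norm at most $R$, because $d_k\in\cB$. By optimality, $-d_{k+1}$ is a subgradient of $s_{k+1}^{-1}\sum_{t>t_{k+1}}h(\cdot,z_t)$ at $\pi_{k+1}$. Since $s_{k+1}\ge n_k$, (G3) gives
\begin{equation}\label{eq:hind}
\|D(\pi_{k+1})-d_{k+1}\|\lesssim\eps_k\qquad(k_0<k\le k_1).
\end{equation}
Let $r_t$ be the unit reward of the option selected for the request. The total gap in period $t$ is
\[
\Gamma_t(\lambda)=h(\lambda,z_t)-\beta_tr_t+\ip{\lambda+\xi_t}{A_t}
=\sum_{\text{items}}\beta\,\gap_M(x,\lambda+\xi_t),
\]
where $x$ denotes the option selected for each item.

\begin{lemma}\label{lem:tele}
On the good event,
\[
\OPT-\text{reward collected}\le O(H)+\sum_{k=k_0+1}^{k_1}\sum_{t\in I_k}\Gamma_t(\pi_{k+1}).
\]
\end{lemma}
\begin{proof}
A hindsight allocation leaves between $0$ and $T$ units of each resource unused. Hence $\OPT\le\ip\lambda B+\sum_{t\le T}h(\lambda,z_t)+3m$ for every $\lambda\in\R^m$. Taking $\lambda=\pi_{k_0+1}$ and using \eqref{eq:ends} gives $\OPT\le Q_{k_0+1}+O(H)$. Taking $\lambda=0$ in the definition of $Q_{k_1+1}$ gives $Q_{k_1+1}\le O(H)$. Taking $\lambda=\pi_{k+1}$ in the definition of $Q_k$ gives
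\[
Q_k-Q_{k+1}\le\sum_{t\in I_k}\big(h(\pi_{k+1},z_t)+\ip{\pi_{k+1}}{A_t}\big)
\le\sum_{t\in I_k}\big(\beta_tr_t+\Gamma_t(\pi_{k+1})+3m/T\big).
\]
The ledger is nonincreasing and never exceeds the true inventory, and $b_{k_1+1}\ge0$. So every option selected up to the end of epoch $k_1$ is served. Sum over $k$ and use that rewards are nonnegative.
\end{proof}

Put $\Lambda_P(z)=\sum_{\text{items}}\beta L_{P+\xi}(M)$. For $\lambda\in P_k$ and $t\in I_k$, line~\ref{line:rule} ensures that $\Gamma_t(\lambda)\le\Lambda_{P_k}(z_t)$. By convexity of $h$,
\[
\Gamma_t(\pi_{k+1})\le\Gamma_t(\lambda)+\ip{\pi_{k+1}-\lambda}{A_t-A(\pi_{k+1},z_t)} .
\]
Sum over $I_k$, and use (G3), \eqref{eq:hind} and Lemma~\ref{lem:ledger}(b). This gives
\begin{equation}\label{eq:crude}
\sum_{t\in I_k}\Gamma_t(\pi_{k+1})\le\sum_{t\in I_k}\Lambda_{P_k}(z_t)+O\big(n_kE_k\|\pi_{k+1}-\lambda\|\big).
\end{equation}

Call an epoch with $k_0<k\le k_1$ \emph{long} if $\eta\sqrt{n_k}\ge K^{5/2}C$, and \emph{short} otherwise. A long epoch satisfies
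\begin{equation}\label{eq:long}
\eps_k\le\Big(\frac{K\sqrt q}\eta+\frac1K\Big)\rho_k,\qquad E_k\le3\rho_k,\qquad
\frac HT\le\frac{\gamma H}{n_k}\le\rho_k^2+\rho_k\le2\rho_k .
\end{equation}
A short epoch has $n_k<n_*=(K^{5/2}C/\eta)^2$. By \eqref{eq:length}, $\sum_{\text{short}}\sqrt{n_k}\lesssim\sqrt{n_*}/\gamma$. Consequently
\begin{equation}\label{eq:short}
\sum_{k\text{ short}}n_kE_k\lesssim H .
\end{equation}
By \eqref{eq:bounded}, $\|\pi_{k+1}-\lambda\|\le2R$. So the last term of \eqref{eq:crude} sums to $O(H)$ over the short epochs.

\subsection{Proof of Theorem~\ref{thm:general}}

\emph{Long epochs bracket the hindsight price.} Let $k$ be long. By Lemma~\ref{lem:ledger}(a), \eqref{eq:hind} and \eqref{eq:long}, for every $v\in\cV$,
\[
\|D(\lambda^v_k)-D(\pi_{k+1})+\rho_{k-1}v\|\lesssim\Big(\frac{K\sqrt q}\eta+\frac1K+\gamma\Big)\rho_{k-1}.
\]
When $c$ and $T$ are large, the left side is less than $\rho_{k-1}/\kappa$. Lemma~\ref{lem:bracket}(ii) then gives $\ip v{\pi_{k+1}}\le\ip v{\lambda_k^v}$ for all $v\in\cV$. As $\cV$ is complete, every option $x=(r,a)$ of every item satisfies
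\[
\gap_M(x,\pi_{k+1}+\xi)=\max_{(r',a')\in M}\{r'-r+\ip{a-a'}{\pi_{k+1}+\xi}\}
\le\max_{\lambda\in P_k}\gap_M(x,\lambda+\xi).
\]
Hence $\Gamma_t(\pi_{k+1})\le\Lambda_{P_k}(z_t)$ for $t\in I_k$. Combining this with Lemma~\ref{lem:tele}, \eqref{eq:crude} and \eqref{eq:short}, on the good event
\begin{equation}\label{eq:final}
\OPT-\text{reward collected}\le O(H)+\sum_{k=k_0+1}^{k_1}\sum_{t\in I_k}\Lambda_{P_k}(z_t).
\end{equation}

\emph{The cost of indecision.} We remain on the good event. The function $L_{P_k+\xi}(M)$ is bounded by a constant and vanishes outside $\Dis(P_k)$. So $\E_\Pi\Lambda_{P_k}\lesssim E_k$, which is the bound we use for short epochs.

For a long epoch, note that $|L_{P+\xi}(M)-L_P(M)|\le m/T$. If $L_{P_k}(M)>m/T$, then $(M,\xi)\in\Dis(P_k)$ for every $\xi$. This cannot happen for a disposal item, which has mass $2$. For requests, Lemma~\ref{lem:ledger}(b) gives
\[
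\E_\Pi\big[\beta\,\mathbf 1\{L_{P_k}(M)>m/T\}\big]\lesssim\rho_k .
\]
By Lemma~\ref{lem:ledger}(c), \eqref{eq:bounded}, \eqref{eq:value} and \eqref{eq:long}, every $\lambda\in P_k$ has $\|\lambda\|\le R$ and $\phi(\lambda)-\phi^*\lesssim\rho_k$. The definition of $\omega$, with $\zeta=m/T$, therefore gives
\[
\E_\Pi\Lambda_{P_k}\le\omega(O(\rho_k))+O(1/T).
\]

\emph{Taking expectations.} Let $\bar\omega_k$ be the deterministic bound on $\E_\Pi\Lambda_{P_k}$ just obtained for epoch $k$. Let $\mathcal E_k$ be the event that $P_k$ lies in the ball of radius $R$ and $\E_\Pi\Lambda_{P_k}\le\bar\omega_k$. This event is $\cF_{t_k}$-measurable and contains the good event. Lemma~\ref{lem:avg} gives
\[
\E\Big[\mathbf 1_{\mathcal E_k}\sum_{t\in I_k}\Lambda_{P_k}(z_t)\Big]\le n_k\bar\omega_k+O(q+C).
\]
Since $\Lambda_{P_k}\ge0$, we may use this bound in \eqref{eq:final}. The error terms total $O((q+C)K/\gamma)=O(H)$, and the short epochs contribute $O(H)$ by \eqref{eq:short}. The complement of the good event contributes $O(1)$. By \eqref{eq:length},
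\[
\Reg_T\le O(H)+\sum_{k\text{ long}}n_k\,\omega(O(\rho_k))
\le O(H)+2\sum_{t=1}^T\omega\big(O(\chi/\sqrt t)\big).
\]
This completes the proof. \qed

\subsection{Proofs of Theorems~\ref{thm:p} and~\ref{thm:growth}}\label{app:rates}

Constants may now depend on the data in \eqref{eq:mass} or \eqref{eq:growth}. In both theorems $\gamma$ is a constant and $\chi=\Theta(\sqrt q\log T)$. It suffices to prove
\begin{equation}\label{eq:goal}
\Reg_T\lesssim H+\sum_{t=1}^T(\chi/\sqrt t)^{1+1/p}.
\end{equation}
Indeed, the sum is $O(\chi^2\log T)$ for $p=1$ and $O(\chi^{1+1/p}T^{1/2-1/(2p)})$ for $p>1$. Either bound absorbs the term $\chi^2$ in $H$, since $\chi^2\le H\le T$.

\begin{proof}[Proof of Theorem~\ref{thm:p}]
Let $\eps<c_0$, and let $(P,\zeta)$ be admissible in the definition of $\omega(\eps)$. For a fixed type $j$, the function $L_P$ is $2$-Lipschitz in the reward vector with respect to the maximum norm. Suppose that $L_P-\zeta=2x>0$ at some $r\in\operatorname{supp}\mu_j$. Then $L_P>\zeta$ on the open ball of radius $x$ around $r$, and \eqref{eq:mass} gives $c_0\min(x,1)^p\le\eps$. Hence $x\le(\eps/c_0)^{1/p}$, and so $\omega(\eps)\le2\eps(\eps/c_0)^{1/p}$. Since $\omega$ is bounded, $\omega(\eps)\lesssim\eps^{1+1/p}$ for all $\eps>0$. Theorem~\ref{thm:general} now gives \eqref{eq:goal}.
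\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
By convexity and the inequality $\phi(\lambda)\ge\phi(\lambda^+)+\|\lambda^-\|_1$, condition \eqref{eq:growth} extends, with a smaller constant, to all $\lambda\in\R^m$ with $\|\lambda\|\le R$. The set $P_k$ is a single price, so $\Lambda_{P_k}=0$.

Work on the good event. Let $k$ be long, and let $\lambda$ be either that price or $\pi_{k+1}$. By Lemma~\ref{lem:ledger}(c), \eqref{eq:hind} and \eqref{eq:long}, we have $\|D(\lambda)-d\|\lesssim\rho_k$. Then \eqref{eq:value} gives
\[
\|\lambda-\lambda^*\|^{p+1}\lesssim\rho_k\|\lambda-\lambda^*\|+1/T .
\]
Since $\rho_k\ge T^{-1/2}$ and $p\ge1$, this implies $\|\lambda-\lambda^*\|\lesssim\rho_k^{1/p}$. By \eqref{eq:crude}, the epoch contributes $O(n_k\rho_k^{1+1/p})$ to the bound of Lemma~\ref{lem:tele}. The short epochs contribute $O(H)$, and the complement of the good event contributes $O(1)$. Summing with \eqref{eq:length} gives \eqref{eq:goal}.
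\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}

Take $m=1$, $d=1/2$, $\beta=1$ and $M=\{(0,0),(r,1)\}$, where $r$ has density $p2^{p-1}|r-\frac12|^{p-1}$ on $[0,1]$. Conditions \eqref{eq:mass} and \eqref{eq:growth} hold with $\lambda^*=1/2$. Any median $\pi$ of the realized rewards is an optimal hindsight dual price. Hence, for the options $x_t$ chosen by any policy,
\begin{equation}\label{eq:identity}
\OPT-\text{reward collected}=\sum_t\gap_{M_t}(x_t,\pi)+\pi\cdot(\text{unused inventory}).
\end{equation}

\emph{Dependence.} Draw $N=T/q$ independent rewards and repeat each one $q$ times. This input is periodic. Let $x=N^{-1/(2p)}$. By Chebyshev's inequality, with probability at least $1/2$ the first $N/2$ draws have two properties. First, at least $\sqrt N/2$ of them lie within $x$ of $1/2$. Second, at least $N/4-O(\sqrt N)$ of them lie above $1/2+2x$, and at least that many lie below $1/2-2x$.

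Condition on such draws and on the policy's decisions about them. By the central limit theorem for the remaining draws, each of the events $\pi\ge1/2+2x$ and $\pi\le1/2-2x$ has probability $\Omega(1)$. A request with $|r-1/2|\le x$ has gap at least $x$ in the first event if it was accepted, and in the second if it was rejected. By \eqref{eq:identity}, the regret is $\Omega(q\sqrt N x)$, as claimed.

\emph{Corruption.} Start from i.i.d.\ rewards, and replace the last $C$ of them either all by $1$ or all by $0$. With probability at least $1/2$, the first $T-C$ rewards force $\pi\in[1/4,3/4]$ in both cases. Let $b$ be the inventory left after these $T-C$ periods, which is the same in both cases. By \eqref{eq:identity}, the loss is at least $(C-b)^+/4$ in the first case and at least $b/4$ in the second. One of the two inputs therefore has regret at least $C/16$. \qed

\end{document}
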